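\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Flat Points and Harnack's Inequality]{Flat Points in Zero Sets of Harmonic Polynomials via Harnack's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Badger's theorem that if the zero set of a harmonic polynomial is close to a hyperplane in one ball centered on the set, then the center is a regular point and the flatness improves linearly on smaller balls. The proof compares Harnack's inequality with Taylor's formula at a single point. In a separate section, we show that for polynomials of degree $d$ the optimal flatness threshold has order $1/\log d$.
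\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper, we give a short proof that the regular points in the zero set of a harmonic polynomial can be recognized by inspecting the set at a single scale. The question comes from a free boundary problem. Kenig and Toro \cite{KT} showed that when the interior and exterior harmonic measures of a suitable domain are mutually absolutely continuous, and the logarithm of their density has vanishing mean oscillation, the blow-ups of the boundary are zero sets of harmonic polynomials. Badger \cite{Badger} proved that the flat points of such a boundary form a relatively open set, which is locally Reifenberg flat with vanishing constant. He deduced this from Theorem \ref{main} below.

Let us fix notation. All balls $B(x,r)\subset\RR^n$ are closed, and $B_r=B(0,r)$. The zero set of a function $f$ is $\Sigma_f$, its gradient is $Df$, and the operator norm of its Hessian is $\|D^2f\|$. For a closed set $\Sigma$, a point $x\in\Sigma$ and $r>0$, the \emph{local flatness} is
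\begin{equation}
\theta_\Sigma(x,r)=\frac1r\min_{L}\HD[\Sigma\cap B(x,r),\,L\cap B(x,r)],
\end{equation}
where $L$ runs over the hyperplanes through $x$ and $\HD$ is Hausdorff distance. This number is invariant under similarities of $\RR^n$. It never exceeds $1$, since both sets contain $x$.

\begin{theorem}[Badger {\cite[Theorem 1.4]{Badger}}]\label{main}
Given $n\geq2$ and $d\geq1$, there are constants $\delta_{n,d}>0$ and $C_{n,d}>1$ such that the following hold whenever $h:\RR^n\to\RR$ is a harmonic polynomial of degree $d$ and $x\in\Sigma_h$.
\begin{enumerate}
\item[(i)] $Dh(x)=0$ if and only if $\theta_{\Sigma_h}(x,r)\geq\delta_{n,d}$ for all $r>0$.
\item[(ii)] $Dh(x)\neq0$ if and only if $\theta_{\Sigma_h}(x,r)<\delta_{n,d}$ for some $r>0$.
\item[(iii)] If $\theta_{\Sigma_h}(x,r)<\delta_{n,d}$, then $\theta_{\Sigma_h}(x,sr)<C_{n,d}\,s$ for all $s\in(0,1)$.
\end{enumerate}
\end{theorem}

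We know of two earlier proofs. The original one first treats homogeneous polynomials, using Lipschitz estimates and orthogonality for spherical harmonics, with separate cases for even and odd degree \cite[Lemma 4.7]{Badger}. The general case is reduced to this one by contradiction, through a normal families argument followed by a blow-up \cite[Proposition 4.8]{Badger}. Both limits require results on the convergence of zero sets in the Hausdorff distance. Later, Badger, Engelstein and Toro \cite[Theorem 1.4]{BET} extended the theorem to approximation by zero sets of harmonic polynomials of degree at most $k$. Their proof follows the same plan, and also uses Almgren's frequency, a uniform {\L}ojasiewicz inequality, and a theorem of Logunov and Malinnikova \cite{LM} on ratios of harmonic functions. We do not treat the extension to $k\geq2$.

Our proof is direct. If $\Sigma_h$ is nearly flat around $x$, then there is a ball of definite size which almost touches $x$ and on which $h$ has one sign. The value of $|h|$ at the center of this ball controls two things. It bounds the second derivatives of $h$ from above, by the mean value property and the bound on the degree. It also bounds from below the rate at which $|h|$ grows as one enters the ball, by Harnack's inequality. This growth is linear, so the quadratic remainder in Taylor's formula at $x$ cannot account for it. Hence $Dh(x)$ is large. No sequences of polynomials, limits of sets or spherical harmonics are needed.

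The ingredients are not new. Lemma \ref{taylor} is a version of \cite[Lemmas 2.10 and 4.1]{Badger}, proved by the same sign-change argument. Lemma \ref{hopf} is the classical derivation of the boundary point lemma of Zaremba and Hopf (see \cite{Hopf}) from Harnack's inequality, carried out at a zero slightly outside the ball. The fact that a harmonic polynomial is controlled by its value at the center of a zero-free ball appears in \cite[\S3]{BET}, as a step toward the {\L}ojasiewicz inequality. Our observation is that these facts alone give the whole theorem.

The earlier proofs do not supply a value for $\delta_{n,d}$. With some more work, our argument finds its true order in $d$. We have not found this result in the literature.

\begin{theorem}\label{sharp}
For each $n\geq2$ there are $c_n>0$ and $C_n>1$ such that Theorem \ref{main} holds with $\delta_{n,d}=c_n/\log(d+1)$ and $C_{n,d}=C_n$. For $d\geq2$, it fails if $\delta_{n,d}>12/\log d$.
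\end{theorem}

The paper has two further sections. Section \ref{SectProof} contains the entire proof of Theorem \ref{main}. Section \ref{SectDegree}, which is not needed for that purpose, proves Theorem \ref{sharp}.

\section{Zero-Free Balls and Local Flatness}\label{SectProof}

We use two facts about harmonic functions. One is the mean value property. The other is Harnack's inequality \cite[Theorem 3.4]{ABR}: if $u$ is positive and harmonic on $B_1$, then
\begin{equation}\label{harnack}
u(y)\geq\frac{1-|y|}{(1+|y|)^{n-1}}\,u(0)\geq 2^{1-n}(1-|y|)\,u(0)\quad\text{for }|y|<1.
\end{equation}
We begin with a calculus lemma.

\begin{lemma}\label{taylor}
Let $f\in C^2(\RR^n)$, $x\in\Sigma_f$ and $K,t>0$. If $Df(x)\neq0$ and $\|D^2f\|\leq K|Df(x)|$ on $B(x,t)$, then $\theta_{\Sigma_f}(x,t)<Kt$.
\end{lemma}

\begin{proof}
We may assume that $x=0$, that $Df(0)=e_n$ and, since $\theta_{\Sigma_f}\leq1$, that $\varepsilon:=Kt/2<1$. Taylor's formula gives $|f(y)-y_n|\leq\varepsilon t$ on $B_t$. Thus each zero of $f$ in $B_t$ is within $\varepsilon t$ of $L\cap B_t$, where $L=\{y_n=0\}$. Conversely, let $z\in L\cap B_t$. The points $z_\pm=(1-\varepsilon)z\pm\varepsilon te_n$ lie in the convex set $B_t\cap B(z,\sqrt2\,\varepsilon t)$ and satisfy $f(z_-)\leq0\leq f(z_+)$, so $f$ has a zero in this set. Therefore $\theta_{\Sigma_f}(0,t)\leq\sqrt2\,\varepsilon<Kt$.
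\end{proof}

The next lemma says that a zero which almost touches a zero-free ball is regular.

\begin{lemma}\label{hopf}
Let $M\geq1$ and put $\eta=2^{-n-1}/M$. Suppose that $u:\RR^n\to\RR$ is harmonic, $u>0$ on $B_1$, and $\|D^2u\|\leq Mu(0)$ on $B_2$. If $x\in\Sigma_u$ and $|x|\leq1+\eta$, then $Du(x)\neq0$ and $\theta_{\Sigma_u}(x,t)<t/\eta$ for all $t>0$.
\end{lemma}

\begin{proof}
Normalize $u(0)=1$ and let $y=(1-\eta)x/|x|$. Since $1<|x|\leq1+\eta$, we have $|y-x|\leq2\eta$. Estimate $u(y)$ from below by \eqref{harnack} and from above by Taylor's formula at $x$:
\begin{equation}\label{key}
4M\eta^2=2^{1-n}\eta\leq u(y)\leq 2\eta|Du(x)|+2M\eta^2.
\end{equation}
Hence $|Du(x)|\geq M\eta$. If $t\leq\eta$, then $B(x,t)\subset B_2$ and Lemma \ref{taylor} applies with $K=1/\eta$. If $t>\eta$, then $\theta_{\Sigma_u}(x,t)\leq1<t/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
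The polynomials $p$ on $\RR^n$ of degree at most $d$ form a finite-dimensional space, on which $\int_{B_1}|p|$ is a norm. So there is $M=M(n,d)\geq1$ such that
\begin{equation}\label{norms}
\max_{B_2}\|D^2p\|\leq \frac{M}{|B_1|}\int_{B_1}|p|
\end{equation}
for all such $p$. Put $\eta=2^{-n-1}/M$, $\delta_{n,d}=\eta/3$ and $C_{n,d}=3/\eta$.

Suppose that $\theta_{\Sigma_h}(x,r)<\delta_{n,d}$. After a similarity, we may assume that $r=3$, that $x=(1+\eta)e_n$, and that a best approximating hyperplane is $\{y_n=1+\eta\}$. Every zero $y$ of $h$ in $B(x,3)$ is at distance less than $\eta$ from this hyperplane, so $y_n>1$. Since $B_1\subset B(x,3)$, it follows that $h$ has no zeros in $B_1$, and we may assume that $h>0$ there. By the mean value property, the right side of \eqref{norms} for $p=h$ equals $Mh(0)$. Lemma \ref{hopf} now gives $Dh(x)\neq0$ and $\theta_{\Sigma_h}(x,3s)<3s/\eta=C_{n,d}\,s$. This proves (iii) and one direction of (ii).

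Conversely, if $Dh(x)\neq0$, then Lemma \ref{taylor} applies with a single $K$ for all $t\leq1$, so $\theta_{\Sigma_h}(x,t)\to0$ as $t\to0$. This completes (ii), and (i) is logically equivalent to (ii).
\end{proof}

\begin{remark}
The flatness hypothesis served only to produce a zero-free ball. In particular, we never used that the hyperplane is close to $\Sigma_h$. To conclude that $Dh(x)\neq0$ and $\theta_{\Sigma_h}(x,sr)<C_{n,d}\,s$, it is enough that the zeros in $B(x,r)$ on \emph{one side} of a hyperplane through $x$ lie at distance less than $\delta_{n,d}\,r$ from it.
\end{remark}

\section{Dependence of the Constants on the Degree}\label{SectDegree}

The degree entered the proof above only through \eqref{norms}. To prove Theorem \ref{sharp}, we replace that inequality by a bound which is independent of $d$. The method goes back to Domar's proof \cite{Domar} of Levinson's $\log\log$ theorem. Logunov and Papazov \cite{LP} adapted it to elliptic equations by means of the three balls inequality.

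We need three more classical facts. Below, $C$ denotes positive constants which depend only on $n$.
\begin{enumerate}
\item[(a)] If $u$ is positive and harmonic in an open set $U$, then $|D\log u|\leq n/\dist(\cdot,\partial U)$. This is the infinitesimal form of the first inequality in \eqref{harnack}.
\item[(b)] If $h$ is a harmonic polynomial and $|y-z|=2t>0$, then
\[|h(y)|^2\leq C\max_{B(z,t)}|h|\,\max_{B(z,9t)}|h|.\]
Indeed, let $I(\rho)$ be the root mean square of $h$ on $\partial B(z,\rho)$. Poisson's formula gives $|h(y)|\leq CI(3t)$. By orthogonality of spherical harmonics, $I(\rho)^2=\sum_kb_k\rho^{2k}$ with $b_k\geq0$, so $I(3t)^2\leq I(t)I(9t)$ by the Cauchy--Schwarz inequality.
\item[(c)] (Chebyshev) If $q$ is a polynomial in one variable of degree at most $d$, then $|q(\tau)|\leq(2|\tau|)^d\max_{[-1,1]}|q|$ for all real $\tau$ with $|\tau|\geq1$.
\end{enumerate}

\begin{lemma}\label{slab}
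Let $h$ be a harmonic polynomial on $\RR^n$ of degree $d\geq1$, let $0<2\varepsilon\leq1/\log_2(d+1)$, and put $a=(1+\varepsilon)e_n$. If $h$ has no zeros in $B_{30}\cap\{|y_n|\geq\varepsilon\}$, then
\[\max_{B_4}\|D^2h\|\leq M\max\{|h(a)|,|h(-a)|\},\]
where $M\geq1$ depends only on $n$.
\end{lemma}

\begin{proof}
Normalize $\max\{|h(a)|,|h(-a)|\}=1$ and write $m(r)=\log\max_{B_r}|h|$. By the interior derivative estimates for harmonic functions, it suffices to show that $m(5)\leq C$.

The function $|h|$ is positive and harmonic in the convex sets $U_\pm=\{|y|<30,\ \pm y_n>\varepsilon\}$, and $\dist(\pm a,\partial U_\pm)=1$. By (a), $|h|\leq2^n$ on $B(a,1/2)$. Applying (c) on each line through $a$, we obtain the crude bound
\begin{equation}\label{crude}
m(27)\leq Cd.
\end{equation}
Now let $2\varepsilon\leq t\leq1$. If $w\in B_{27}$ and $\pm w_n\geq t$, then $\dist(w,\partial U_\pm)\geq t/2$. By convexity, for $0\leq\lambda\leq1$ the point $(1-\lambda)w\pm\lambda a$ has distance at least $(1-\lambda)t/2+\lambda\geq(t+\lambda)/2$ from $\partial U_\pm$. Integrating (a) along this segment gives
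\begin{equation}\label{offslab}
\log|h(w)|\leq C\log(2/t)\quad\text{for all }w\in B_{27}\text{ with }|w_n|\geq t.
\end{equation}
Suppose that $r+11t\leq27$. Given $y\in B_r$, put $z=y\pm2te_n$, with the sign chosen so that $\pm y_n\geq0$. Then \eqref{offslab} applies throughout $B(z,t)$, and $B(z,9t)\subset B_{r+11t}$. Hence (b) yields
\begin{equation}\label{step}
m(r)\leq C\log(2/t)+\tfrac12\,m(r+11t).
\end{equation}

Let $J=\lfloor1/(2\varepsilon)\rfloor$, so that $2^J\geq d/2$. Starting from $r=5$, apply \eqref{step} successively with $t_j=\max\{2^{-j},2\varepsilon\}$ for $j=1,\dots,J$. The radii never exceed $27$, because $\sum_jt_j\leq1+2\varepsilon J\leq2$. Together with \eqref{crude}, this gives
\[m(5)\leq C\sum_{j=1}^J\frac{j+1}{2^{j}}+2^{-J}m(27)\leq C.\qedhere\]
\end{proof}

The logarithm in Lemma \ref{slab} cannot be avoided. To see this, we truncate an entire function which is bounded outside a strip. The function, and the proof that it is bounded there, are taken from Newman \cite{Newman}.

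\begin{example}\label{example}
Consider the entire function
\[G(z)=\int_0^\infty e^{zt}\,t^{-t}\,dt=\sum_{k=0}^\infty g_kz^k.\]
All the coefficients $g_k$ are positive, and $g_1\geq\int_0^1t\,dt=1/2$. Since $(|z|+1)t-t\log t\leq e^{|z|}$ for all $t>0$, we have $|G(z)|\leq\exp(e^{|z|})$.

We claim that $|G(z)|\leq1$ when $|\im z|\geq\pi$. By symmetry, assume that $\im z\geq\pi$. At $t=\rho e^{i\phi}$, where $0\leq\phi\leq\pi/2$, the integrand has modulus
\[\exp\big(-\rho\,[(\log\rho-\re z)\cos\phi+(\im z-\phi)\sin\phi]\big).\]
This is at most $e^{-\rho}$ when $\log\rho\geq\re z+1$, so the path of integration may be rotated onto the positive imaginary axis. There the modulus is at most $e^{-\rho}$ for every $\rho>0$, and the claim follows.

Let $d\geq2$, let $R=\frac13\log d$, and let $G_d$ be the Taylor polynomial of $G$ of degree $d$ at $0$. Cauchy's estimates on the circle $|z|=3R$ give $|G(z)-G_d(z)|\leq e^d\sum_{k>d}3^{-k}\leq1$ for $|z|\leq R$. Define
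\[h(y)=\im G_d(y_1+iy_2)-g_1y_2=\sum_{k=2}^dg_k\im(y_1+iy_2)^k\quad\text{for }y\in\RR^n.\]
Then $h$ is a harmonic polynomial of degree $d$, it vanishes on $\{y_2=0\}$, and $Dh(0)=0$. If $y\in B_R$ and $|y_2|>4$, then $|G_d(y_1+iy_2)|\leq2<g_1|y_2|$, so $h(y)\neq0$. Therefore $\theta_{\Sigma_h}(0,R)\leq4/R=12/\log d$.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $M=M(n)$ from Lemma \ref{slab} and put
\[\eta=\frac{2^{-n-1}}{M},\qquad \varepsilon=\frac{\eta}{\log_2(d+1)},\qquad \delta_{n,d}=\frac{\varepsilon}{30},\qquad C_n=\frac{30}{\eta}.\]
Suppose that $\theta_{\Sigma_h}(x,r)<\delta_{n,d}$. We may assume that $x=0$, that $r=30$, and that a best approximating hyperplane is $\{y_n=0\}$. Then Lemma \ref{slab} applies. After a reflection and a change of sign, we may also assume that $h(a)\geq|h(-a)|$, where $a=(1+\varepsilon)e_n$. Thus $h>0$ on $B(a,1)$, and $\|D^2h\|\leq Mh(a)$ on $B(a,2)\subset B_4$. The function $u=h(a+\cdot)$ vanishes at $-a$, and $|a|\leq1+\eta$. By Lemma \ref{hopf}, $Dh(0)\neq0$ and $\theta_{\Sigma_h}(0,30s)<C_ns$. The remaining implication in Theorem \ref{main} holds for every positive threshold, as shown in \S\ref{SectProof}.

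Finally, Example \ref{example} shows that (i) fails when $d\geq2$ and $\delta_{n,d}>12/\log d$.
\end{proof}

\end{document}
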